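\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{On the number of minimum dominating sets in forests:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Petr, Portier and Versteegen that a forest with domination number $\gamma$ has at most $\sqrt{5}^{\gamma}$ minimum dominating sets. The proof is a single induction on rooted trees which maintains five linear inequalities, one for each path on at most five vertices.
\end{abstract}

\section{Introduction}

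Let $G$ be a finite graph. A set $D\subseteq V(G)$ \emph{dominates} a vertex if it contains that vertex or one of its neighbours, and $D$ is \emph{dominating} if it dominates all vertices of $G$. The \emph{domination number} $\gamma(G)$ is the least size of a dominating set. We call the dominating sets of this size \emph{$\gamma$-sets} and denote their number by $\Gamma(G)$.

The problem of bounding $\Gamma$ in terms of $\gamma$ for trees goes back to Fricke, Hedetniemi, Hedetniemi and Hutson \cite{Fricke}, who asked if $2^\gamma$ is an upper bound. Counterexamples were found by Bie\'n \cite{Bien} and by Edwards, MacGillivray and Nasserasr \cite{Edwards}. For forests, the upper bound $(\frac12(1+\sqrt{13}))^\gamma$ was proved in \cite{Edwards}, and the bound $2.4606^\gamma$ was obtained independently by Alvarado, Dantas, Mohr and Rautenbach \cite{Alvarado}. The right base was determined by Petr, Portier and Versteegen \cite{PPV}, whose main result is the following.

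\begin{theorem}\label{th:UB}
Every forest $F$ satisfies $\Gamma(F)\leq\sqrt5^{\,\gamma(F)}$.
\end{theorem}

They also showed that no more than a constant factor can be gained.

\begin{theorem}\label{th:LB}
For each integer $\gamma\geq1$, some tree $T$ satisfies $\gamma(T)=\gamma$ and $\Gamma(T)>\frac25\sqrt5^{\,\gamma}$.
\end{theorem}

The proof of Theorem \ref{th:UB} in \cite{PPV}, the only earlier one we know of, refines the method of \cite{Alvarado}. It keeps track of the number of vertices adjacent to two or more leaves, and uses ten claims, many with several subcases, to determine the five outermost layers of a minimal counterexample.

In this paper we prove Theorem \ref{th:UB} without such an analysis. We attach three numbers to a rooted tree and bound them by an induction whose step looks only at the root and its children. The argument is self-contained, and it also gives a quick verification of the construction behind Theorem \ref{th:LB}.

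\section{Minimum dominating sets in forests}

We use the standard three-state recursion for domination in trees, which has its origin in the algorithm of Cockayne, Goodman and Hedetniemi \cite{CGH}; see \cite[Theorem 14]{Allagan} for a counting version. Sets that need not dominate one specified vertex are also counted in \cite{Alvarado}. The idea of confining a rescaled counting recursion to an invariant convex region was used, with computer assistance, by Rote \cite{Rote} and Rosenfeld \cite{Rosenfeld} to obtain bounds in terms of the order of the tree. What we add is the system of inequalities in Lemma \ref{lem:main} and the proof of its invariance.

Throughout, $x=1/\sqrt5$, so that $5x^2=1$ and $\frac25<x<\frac12$. The \emph{weight} of a set $D$ is $x^{|D|}$. For a non-empty family $\mathcal F$ of sets, let $\mu(\mathcal F)$ be the least size of a member. We call the members of this size \emph{smallest} and write $w(\mathcal F)$ for their total weight.

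Given a tree $T$ with root $r$, we consider three families $\cA\subseteq\cB\subseteq\cC$ of subsets of $V(T)$:
\begin{itemize}
\item $\cA$ consists of the dominating sets that contain $r$,
\item $\cB$ consists of all dominating sets,
\item $\cC$ consists of the sets that dominate every vertex except possibly $r$.
\end{itemize}
Put
\[
a=w(\cA)/x,\qquad b=w(\cB)=\Gamma(T)\,x^{\gamma(T)},\qquad c=w(\cC).
\]
Our aim is to show that $b\leq 1$. Adding $r$ to a member of $\cC$ gives a member of $\cA$, so $\mu(\cC)\leq\mu(\cB)\leq\mu(\cA)\leq\mu(\cC)+1$. We say that $T$ has
\begin{itemize}
\item \emph{type $0$} if $\mu(\cC)=\mu(\cB)=\mu(\cA)$,
\item \emph{type $1$} if $\mu(\cC)=\mu(\cB)<\mu(\cA)$,
\item \emph{type $2$} if $\mu(\cC)<\mu(\cB)=\mu(\cA)$.
\end{itemize}

The \emph{branches} of $T$ are the components $T_1,\dots,T_k$ of $T-r$, rooted at the neighbours $r_1,\dots,r_k$ of $r$; here $k=0$ is allowed. A subscript $i$ always refers to $T_i$. Let $m=\sum_i\mu(\cC_i)$, and let $j$ be the number of branches of type $2$.

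A set containing $r$ lies in $\cC$ precisely if it meets each $T_i$ in a member of $\cC_i$. Hence the smallest members of $\cA$ have size $m+1$ and total weight $x\prod_i c_i$. A set avoiding $r$ lies in $\cC$ precisely if it meets each $T_i$ in a member of $\cB_i$. Hence the smallest members of $\cC\setminus\cA$ are the unions of one $\gamma$-set from each branch, and they have size $m+j$ and total weight $\prod_i b_i$. Therefore
\begin{equation}\label{eq:R}\tag{R}
a=\prod_i c_i,\qquad
c=\begin{cases}
\prod_i b_i & \text{if } j=0,\\
xa+\prod_i b_i & \text{if } j=1,\\
xa & \text{if } j\geq2.
\end{cases}
\end{equation}
If $j\geq1$, then $\mu(\cC)=m+1=\mu(\cA)$. If $j=0$, then $\mu(\cC)=m$, and some smallest member of $\cC$ dominates $r$ precisely if some $r_i$ lies in a $\gamma$-set of $T_i$, that is, if some branch has type $0$. Thus $T$ has
\begin{itemize}
\item type $0$ if some branch has type $2$,
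\item type $1$ if no branch has type $2$ and some branch has type $0$,
\item type $2$ if all branches have type $1$.
\end{itemize}

Finally, we record that
\begin{equation}\label{eq:O}\tag{O}
b\leq c\ \text{ for types $0$ and $1$},\qquad c\leq a\ \text{ for types $1$ and $2$}.
\end{equation}
The first inequality holds because $\cB\subseteq\cC$ and $\mu(\cB)=\mu(\cC)$. The second follows from \eqref{eq:R} with $j=0$, by applying the first to the branches.

\subsection{Proof of the upper bound}

We will deduce Theorem \ref{th:UB} from the following lemma.

\begin{lemma}\label{lem:main}
Every rooted tree $T$ satisfies
\begin{align}
xa+b+2xc&\leq4x &&\text{if $T$ has type $2$},\label{eq:1}\\
b+c&\leq4x &&\text{if $T$ has type $0$ or $1$},\label{eq:2}\\
a+b+c&\leq5x &&\text{if $T$ has type $1$},\label{eq:3}\\
b+xc&\leq1 &&\text{if $T$ has type $2$},\label{eq:4}\\
a,\,b,\,c&\leq1 &&\text{whatever the type of $T$}.\label{eq:5}
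\end{align}
\end{lemma}

To see where these inequalities come from, consider the path $P_n$ on $n$ vertices, rooted at an end.
\[
\begin{array}{c|ccccc}
 & P_1&P_2&P_3&P_4&P_5\\ \hline
\text{type}&2&0&1&2&0\\
\mu(\cC)&0&1&1&1&2\\
a&1&1&2x&2x&x\\
b&x&2x&x&4x^2&3x^2\\
c&1&2x&2x&x&5x^2
\end{array}
\]
The essential part of \eqref{eq:5} is $c\leq1$, which is tight for $P_5$. Rewriting it in terms of the only branch, four times in succession, gives \eqref{eq:4}, \eqref{eq:3}, \eqref{eq:2} and \eqref{eq:1}, which are tight for $P_4$, $P_3$, $P_2$ and $P_1$ respectively.

We prove the lemma by induction on the number of vertices. Fix $T$ and assume that the lemma holds for all smaller rooted trees. By \eqref{eq:R} we have $a\leq1$, and also $c\leq1$ if $T$ has type $1$ or $2$. The bound $b\leq1$ will follow from $b\leq c\leq 1$ for types $0$ and $1$, and from \eqref{eq:4} for type $2$. The remaining inequalities are the subject of three claims, one for each type. When $k\geq2$, we write $T'$ for the tree $T-V(T_k)$ rooted at $r$, and mark its parameters with a prime.

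\begin{Claim}\label{cl:0}
If $T$ has type $0$, then $b+c\leq4x$ and $c\leq1$.
\end{Claim}

\begin{proof}
We may assume that $T_1$ has type $2$. If $k=1$, then the $\gamma$-sets of $T$ are the smallest members of $\cA$ and of $\cA_1$, all of which have size $m+1$. Hence $b=xc_1+xa_1$ and $c=xc_1+b_1$, and the two assertions are \eqref{eq:1} and \eqref{eq:4} for $T_1$.

Let $k\geq2$. As $b\leq c$ and $2x<1$, it is enough to prove $c\leq2x$. If $j\geq2$, then $c=xa\leq x$. If $j=1$, then $T_2$ has type $0$ or $1$, so $b_2\leq c_2$. Put $t=xc_1$, so that $t<\frac12$. Using \eqref{eq:5} to discard all other branches, then \eqref{eq:4} for $T_1$ and \eqref{eq:2} for $T_2$, we get
\[
c\leq xc_1c_2+b_1b_2\leq tc_2+(1-t)b_2\leq\tfrac12(b_2+c_2)\leq2x.\qedhere
\]
\end{proof}

\begin{Claim}\label{cl:1}
If $T$ has type $1$, then it satisfies \eqref{eq:2} and \eqref{eq:3}.
\end{Claim}

\begin{proof}
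Here $j=0$, and we may assume that $T_1$ has type $0$. Then
\begin{equation}\label{eq:ac}
a+c=\prod_ic_i+\prod_ib_i\leq c_1+b_1\leq4x,
\end{equation}
which gives \eqref{eq:2} because $b\leq a$ by \eqref{eq:O}. If $k=1$, then the $\gamma$-sets of $T$ are the smallest members of $\cA_1$, so $b=xa_1\leq x$ and \eqref{eq:3} follows as well.

Let $k\geq2$. The tree $T'$ also has type $1$, so it satisfies \eqref{eq:ac}, \eqref{eq:3} and $b'\leq c'\leq a'$. A $\gamma$-set of $T$ is the union of a smallest member $D'$ of $\cC'$ and a $\gamma$-set of $T_k$, and the latter has to contain $r_k$ unless $D'$ dominates $r$. The sets $D'$ that dominate $r$ have total weight $b'$, and the $\gamma$-sets of $T_k$ that contain $r_k$ have total weight at most $xa_k\leq x$. Hence
\[
a=a'c_k,\qquad b\leq b'b_k+(c'-b')x,\qquad c=c'b_k.
\]
We know that $c_k\leq1<\frac52x$ and $b_k+c_k\leq4x$, and so $b_k\leq2x$ by \eqref{eq:O}. It follows that
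\begin{align*}
a+b+c&\leq(a'-c')c_k+c'(b_k+c_k)+b'b_k+(c'-b')x\\
&\leq x\left(\tfrac52(a'-c')+4c'+2b'+(c'-b')\right)\\
&=x\left(\tfrac32(a'+c')+(a'+b'+c')\right)\\
&\leq x(6x+5x)=\tfrac{11}{5}<\sqrt5=5x.\qedhere
\end{align*}
\end{proof}

\begin{Claim}\label{cl:2}
If $T$ has type $2$, then it satisfies \eqref{eq:1} and \eqref{eq:4}.
\end{Claim}

\begin{proof}
If $k=0$, then $(a,b,c)=(1,x,1)$ and both inequalities hold, so let $k\geq1$. All branches have type $1$, and $\gamma(T)=m+1$. A dominating set of $T$ that avoids $r$ contains some $r_i$, which costs one extra vertex in $T_i$. Thus a $\gamma$-set avoiding $r$ consists of a smallest member of $\cA_i$ for exactly one $i$, together with a $\gamma$-set of every other branch. Hence
\[
b=x(a+d),\qquad\text{where}\quad d=\sum_i a_i\prod_{l\neq i}b_l.
\]
As $b_i\leq c_i\leq a_i$ for all $i$, the least of the numbers $a,c,d$ is $c=\prod_ib_i$. We will twice use the following observation:
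\begin{equation}\label{eq:star}\tag{$*$}
\text{if $u\leq v$, $u\leq z$ and $u+v+z\leq5x$, then $2u+v+z\leq\tfrac43\sqrt5<3$.}
\end{equation}

Inequality \eqref{eq:4} is equivalent to $a+c+d\leq5x$. For $k=1$, this is \eqref{eq:3} for $T_1$. For $k\geq2$, the tree $T'$ has type $2$, the least of $a',c',d'$ is $c'$, and
\[
a=a'c_k,\qquad c=c'b_k,\qquad d=d'b_k+c'a_k.
\]
By \eqref{eq:3} for $T_k$ and \eqref{eq:star}, we have $a_k+2b_k+c_k<3$. Together with $b_k,c_k\leq1$, this gives
\begin{align*}
a+c+d&=(a'-c')c_k+(d'-c')b_k+c'(a_k+2b_k+c_k)\\
&\leq(a'-c')+(d'-c')+3c'=a'+c'+d',
\end{align*}
which is at most $5x$ by \eqref{eq:4} for $T'$. This proves \eqref{eq:4}. Now \eqref{eq:star} yields $a+2c+d<3$, and therefore
\[
xa+b+2xc=xa+x(a+2c+d)\leq x+3x=4x.\qedhere
\]
\end{proof}

Claims \ref{cl:0}, \ref{cl:1} and \ref{cl:2} complete the induction, and so Lemma \ref{lem:main} is proved.

\begin{proof}[Proof of Theorem \ref{th:UB}]
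Root each component $T$ of $F$ arbitrarily. By \eqref{eq:5}, we have $\Gamma(T)x^{\gamma(T)}=b\leq1$. Since $\Gamma$ is multiplicative and $\gamma$ is additive over components, $\Gamma(F)x^{\gamma(F)}\leq1$.
\end{proof}

\subsection{Proof of the lower bound}

The trees below are those constructed in \cite{PPV}. For completeness, we check them in our notation.

\begin{proof}[Proof of Theorem \ref{th:LB}]
If $\gamma=2q+1$, let the branches of $T$ be one copy of $P_1$ and $q$ copies of $P_5$. If $\gamma=2q+2$, add a branch $P_3$. By the table above, $j=1$ and $m=\gamma-1$, so $T$ has type $0$ and domination number $\gamma$. By \eqref{eq:R}, the $\gamma$-sets containing the root have total weight $x$ in the first case and $2x^2$ in the second, and both values are at least $\frac25$. There is at least one further $\gamma$-set, since a union of $\gamma$-sets of the branches has size $m+1$ and dominates $r$ through the branch $P_1$. Hence $b>\frac25$.
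\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:main} gives slightly more than Theorem \ref{th:UB}. A tree on at least two vertices, rooted at the neighbour of a leaf, has a branch $P_1$ and hence has type $0$. By \eqref{eq:O} and \eqref{eq:2} it satisfies $b\leq2x$, and so does the one-vertex tree. Consequently, a forest with $p$ components and domination number $\gamma$ has at most $2^p\sqrt5^{\,\gamma-p}$ minimum dominating sets.

In particular, if $M(\gamma)$ denotes the largest value of $\Gamma(T)$ over trees with domination number $\gamma$, then $M(\gamma)/\sqrt5^{\,\gamma}$ lies between $2/5$ and $2/\sqrt5$. The upper value is attained for $\gamma=1$, but our argument does not determine the behaviour of this ratio for large $\gamma$.

\begin{Question}
What is the value of $\limsup_{\gamma\to\infty}M(\gamma)/\sqrt5^{\,\gamma}$?
\end{Question}

\begin{thebibliography}{9}

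\bibitem{Allagan}
J.~Allagan, E.~Gray, J.~Sawyer and G.~Morgan.
Four dominion growth regimes in trees: forcing, Fibonacci enumeration, periodicity, and stability.
arXiv:2601.03485, 2026.

\bibitem{Alvarado}
J.~D. Alvarado, S.~Dantas, E.~Mohr and D.~Rautenbach.
On the maximum number of minimum dominating sets in forests.
arXiv:1804.00158, 2018.

\bibitem{Bien}
A.~Bie\'n.
Properties of gamma graphs of trees.
Talk at the workshop \emph{Colourings, Independence and Domination}, 2017.

\bibitem{CGH}
E.~Cockayne, S.~Goodman and S.~Hedetniemi.
A linear algorithm for the domination number of a tree.
\emph{Inform. Process. Lett.}, 4:41--44, 1975.

\bibitem{Edwards}
M.~Edwards, G.~MacGillivray and S.~Nasserasr.
Reconfiguring minimum dominating sets: the $\gamma$-graph of a tree.
\emph{Discuss. Math. Graph Theory}, 38:703--716, 2018.

\bibitem{Fricke}
G.~H. Fricke, S.~M. Hedetniemi, S.~T. Hedetniemi and K.~R. Hutson.
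$\gamma$-graphs of graphs.
\emph{Discuss. Math. Graph Theory}, 31:517--531, 2011.

\bibitem{PPV}
J.~Petr, J.~Portier and L.~Versteegen.
On the number of minimum dominating sets and total dominating sets in forests.
arXiv:2206.13182, 2022.

\bibitem{Rosenfeld}
M.~Rosenfeld.
Bounding the number of $(\sigma,\rho)$-dominating sets in trees, forests and graphs of bounded pathwidth.
arXiv:1904.02943, 2019.

\bibitem{Rote}
G.~Rote.
Minimal dominating sets in a tree: counting, enumeration, and extremal results.
arXiv:1903.04517, 2019.

\end{thebibliography}

\end{document}
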